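\documentclass[prd,aps,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{An all orders analysis of the 't Hooft scheme for Yang Mills theories with several couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the two loop exact beta function of Yang Mills theory to product gauge groups with fermions. Couplings with an exact two loop flow exist whenever the one loop coefficients are nonzero, but in general they involve logarithms of coupling ratios. If the nonabelian factors are asymptotically free, they can be chosen as power series precisely when no fermion is charged under two factors. Using the background gauge field method we then show that the renormalons of the Adler function enter an invariant of the flow. For generic flavor numbers the beta functions of two coupled factors therefore stop at no loop order and diverge in every scheme, also in the planar limit.
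\end{abstract}
\maketitle

\section{Introduction}

The beta functions of gauge theories are now known to high order. They have reached five loops for a simple gauge group \cite{five} and four loops for the gauge couplings of a general renormalizable theory, including the standard model \cite{four}. With a single coupling, everything beyond the second order can be removed by a change of scheme, as 't Hooft showed \cite{Hooft}. The transformation was studied in \cite{Khuri}, and its local character was stressed in \cite{Suslov}.

In \cite{Jora} it was argued from identities for the partition function that the pure Yang Mills beta function stops at two loops in the background gauge field method, and that the approach extends to any renormalizable theory. The first claim cannot hold for minimal subtraction, where the three loop coefficient is $2857N^3/54$ \cite{TVZ}. What remains true is that some coupling has an exact two loop flow, and one may ask how far this extends. For several couplings it was observed in \cite{FGS,MZ} that such a scheme is not available in general, since a change of scheme has fewer parameters than the beta functions have coefficients. This counting does not decide the question for the coefficients that a gauge theory actually produces. It is also limited to power series, and it says nothing about convergence.

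Here we treat these questions for Yang Mills theories with fermions and a product gauge group. In Section II we construct couplings with an exact two loop flow for any number of factors. In Section III we find all asymptotically free theories in which these couplings can be power series, and we introduce an all orders invariant of the flow. In Section IV we extract one part of this invariant from the partition function. In Section V we deduce that, for generic flavor numbers, no scheme makes the beta functions polynomial or even convergent. We do not use the derivation of \cite{Jora}.

Three tools are borrowed from dynamical systems. They are the matching of two flows at large time \cite{Nelson}, the use of holonomy as an invariant \cite{MM}, and the principle of Ilyashenko and P\'erez-Marco that a series depending polynomially on parameters converges either always or almost never \cite{PM}.

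\section{Yang Mills couplings with an exact two loop flow}

Consider the Lagrangian
\begin{equation}
{\cal L}=-\sum_i\frac{1}{4g_i^2}(F^a_{i\,\mu\nu})^2+i\psi^\dagger\bar\sigma^\mu D_\mu\psi
\end{equation}
for a product of simple groups $G_i$ and at most one $U(1)$. The Weyl fermions form an anomaly free sum of irreducible multiplets $R$. We write $d_i=\dim G_i$, and $C_i(R)$ and $C_{A,i}$ for the Casimirs of $R$ and of the adjoint. For $U(1)$ these are the squared charge and zero. With $a_i=g_i^2/16\pi^2$ and $t=\ln\mu^2$ the flow is
\begin{equation}
\frac{d}{dt}\frac{1}{a_i}=B_i(a)=b_i+\sum_jc_{ij}a_j+\rho_i(a),\qquad
\rho_i=\sum_{j,k}e_{ijk}a_ja_k+\dots,
\label{flow}
\end{equation}
where $e_{ijk}=e_{ikj}$ and
\begin{equation}
b_i=\frac{11}{3}C_{A,i}-\frac{2}{3d_i}\sum_R\dim R\;C_i(R).
\label{b}
\end{equation}
We assume $b_i\neq0$ throughout. We look for couplings $\hat a_i$ that obey exactly
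\begin{equation}
\frac{d}{dt}\frac{1}{\hat a_i}=b_i+\sum_jc_{ij}\hat a_j .
\label{two}
\end{equation}

We first work without series. Suppose that $B$ is a $C^3$ function for $a_i\geq0$ and small $|a|=\sum_ia_i$. Near the origin $1/2\leq B_i/b_i\leq3/2$, so
\begin{equation}
\sigma=\sum_i{\rm sign}(b_i)\,a_i\qquad\text{obeys}\qquad\dot\sigma=-\sum_i|B_i|a_i^2<0 .
\end{equation}
Starting from small positive couplings $a$ at $t=0$, follow the trajectory in the direction in which $|\sigma|$ decreases, up to the time $t_*$ at which $\sigma=0$. If all $b_i$ have the same sign then $t_*=\pm\infty$. Otherwise $t_*$ is finite, because the growing couplings keep $|\dot\sigma|$ away from zero. Along the way the larger of the two partial sums in $\sigma$ decreases, so $|a(t)|\leq2|a|$. Since each $a_j$ is monotonic,
\begin{equation}
\Big|\int_0^{t_*}a_j^2\,dt\Big|\leq\frac{4|a|}{|b_j|}.
\label{bound}
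\end{equation}

Put $1/\hat a_i=1/a_i+\eta_i$. Then Eq.~(\ref{two}), with the condition $\eta(t_*)=0$, is equivalent to
\begin{equation}
\eta_i(t)=\int_t^{t_*}ds\,\Big[\rho_i(a)+\sum_j\frac{c_{ij}a_j^2\eta_j}{1+a_j\eta_j}\Big].
\label{int}
\end{equation}
On continuous functions with $|\eta_j|\leq1$ the right side has size $O(|a|)$ and Lipschitz constant $O(|a|)$, by Eq.~(\ref{bound}). For small $|a|$ iteration therefore converges to a unique solution, and $\eta(0)$ defines $\hat a$ as a function of $a$. By uniqueness, starting from $a(t)$ gives $\eta(t)$, so this function carries the flow (\ref{flow}) into the flow (\ref{two}).

The function is continuous. For finite $t_*$ the trajectory crosses $\sigma=0$ transversally, and for infinite $t_*$ the tail of the integral is uniformly small by Eq.~(\ref{bound}). Exchanging the two flows gives the inverse, because in both directions trajectories are paired by the condition $\eta(t_*)=0$. If $t_*$ is infinite, any other such map with $\eta\to0$ at the origin solves Eq.~(\ref{int}) for large $|t|$, and so coincides with ours.

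When all $b_i>0$ we have $|a(s)|=O(|a|/(1+|a|s))$ and $1/a_j(s)=1/a_j+b_js+O(\ln(1+|a|s))$. Inserting these estimates in Eq.~(\ref{int}) gives
\begin{equation}
\frac{1}{\hat a_i}=\frac{1}{a_i}+\sum_{j,k}e_{ijk}\,a_ja_k\,\frac{\ln(b_ja_j)-\ln(b_ka_k)}{b_ja_j-b_ka_k}+O(|a|^2),
\label{log}
\end{equation}
where the fraction means $1/(b_ja_j)$ when its denominator vanishes. We have shown the following.

\medskip
\noindent{\bf Result 1.} {\it For any number of gauge factors and any signs of the $b_i$, a $C^3$ flow (\ref{flow}) is carried exactly into its two loop truncation by a continuous invertible change of the small positive couplings, with $1/\hat a_i-1/a_i=O(|a|)$. In an asymptotically free theory this change is unique and begins as in Eq.~(\ref{log}).}
\medskip

The construction has an all orders counterpart that needs only the perturbative series. Define
\begin{equation}
u_i=b_ia_i,\qquad y_i=\frac1{u_i},\qquad \dot y_i=P_i(u)=\frac{B_i}{b_i}=1+\sum_j\gamma_{ij}u_j+\dots
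\end{equation}
To count loops set $y=Y/\lambda$ and $t=\tau/\lambda$, so that
\begin{equation}
\frac{dY_i}{d\tau}=P_i(\lambda/Y).
\label{scaled}
\end{equation}
We seek $\hat Y=\Phi_\lambda(Y)$ in the form
\begin{equation}
\Phi_\lambda(Y)=Y+\sum_{k\geq1}\lambda^{k+1}\phi^{(k)}(Y),
\label{Phi}
\end{equation}
with $\phi^{(k)}$ holomorphic for ${\rm Re}\,Y_i>0$ and homogeneous of degree $-k$. Equation (\ref{two}) becomes
\begin{equation}
\sum_jP_j(\lambda/Y)\frac{\partial\Phi_i}{\partial Y_j}=1+\lambda\sum_j\frac{\gamma_{ij}}{\Phi_j}.
\end{equation}
At order $\lambda^{k+1}$ this reads $\sum_j\partial\phi^{(k)}/\partial Y_j=H^{(k)}$, where $H^{(k)}$ has degree $-k-1$ and is known from the lower orders. A homogeneous function of negative degree tends to zero along the line $Y_i+\tau$ as $\tau\to\infty$. There is therefore exactly one solution,
\begin{equation}
\phi^{(k)}(Y)=-\int_0^\infty d\tau\,H^{(k)}(Y_1+\tau,Y_2+\tau,\dots).
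\label{rec}
\end{equation}
For a single coupling $\phi^{(k)}$ is a multiple of $Y^{-k}$, and $\Phi$ is 't Hooft's power series.

We shall need the fact that $\Phi_\lambda$ converges for small $\lambda$ whenever $P$ converges. For ${\rm Re}\,Y_i>\delta$ and small complex $\lambda$, the solution of Eq.~(\ref{scaled}) has ${\rm Re}\,Y_i(\tau)\geq\delta+\tau/2$, so $\int_0^\infty|Y_i|^{-2}d\tau\leq2/\delta$. Equation (\ref{int}), written for $\hat Y-Y$ with upper limit $\tau=\infty$, is then a contraction on $|\hat Y_i-Y_i|\leq\delta/2$. Its iterates are holomorphic in $(Y,\lambda)$ and converge uniformly. The limit is $O(\lambda^2)$ and is covariant under a common rescaling of $Y$ and $\lambda$. Its Taylor series thus has the form (\ref{Phi}) and agrees with Eq.~(\ref{rec}) by uniqueness.

\section{Relations between the renormalization schemes}

From now on a change of scheme means a formal power series $a'=a+O(a^2)$ after which the flow again has the form (\ref{flow}), with power series $B_i'$. Its coefficients may depend in any way on the matter content. Every such change can be written as
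\begin{equation}
\frac1{a_i'}=\frac1{a_i}+h_i(a),\qquad h_i=h_i(0)+\sum_jh_{ij}a_j+\dots
\label{change}
\end{equation}

To see this let $D=-\sum_ja_j^2B_j\,\partial/\partial a_j$ be the derivative along the flow. If the lowest nonconstant part $f_m$ of a series $f$ has degree $m$, then $Df$ starts exactly at degree $m+1$. Indeed, if $a_j^p$ with $p\geq1$ is the highest power of $a_j$ in $f_m$, the resulting term in $a_j^{p+1}$ cannot cancel. Now restrict $Da_i'=-a_i'^2B_i'$ to $a_i=0$. If $a_i'$ started there at degree $m\geq2$, the two sides would start at the different degrees $m+1$ and $2m$. Hence $a_i'=a_i\omega$ with $\omega(0)=1$. The series $D\ln\omega=a_iB_i-a_i'B_i'$ vanishes at $a_i=0$, so $\omega=1$ there. This is Eq.~(\ref{change}).

Substituting Eq.~(\ref{change}) in Eq.~(\ref{flow}) gives
\begin{equation}
B_i'(a)-B_i(a)=\sum_j\big[c_{ij}h_j(0)-h_{ij}b_j\big]a_j^2+O(a^3).
\end{equation}
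Besides $b_i$ and $c_{ij}$, the mixed three loop coefficients are therefore scheme independent. According to the general three loop result \cite{three}, the coefficient of $a_ia_j$ in $B_i$, for $i\neq j$, is
\begin{equation}
2e_{iij}=\frac{2}{d_i}\sum_R\dim R\;C_i(R)\,C_j(R)\,\big[C_i(R)-2C_{A,i}\big].
\label{mixed}
\end{equation}

Suppose that a two loop scheme exists and that some fermion is charged under both $G_i$ and $G_j$. Then $e_{iij}=e_{jji}=0$. Neither factor can be abelian, since the corresponding sum (\ref{mixed}) would be positive. For nonabelian factors both sums can vanish, as they do for a Dirac fermion in the $({\bf10},{\bf10})$ of $SU(3)\times SU(3)$. We show that asymptotic freedom prevents this.

The condition $e_{iij}=0$ requires a multiplet that transforms as $r\otimes s$ under $G_i\times G_j$, with $s$ nontrivial and $C_i(r)\geq2C_{A,i}$. With $b_i>0$, Eq.~(\ref{b}) then gives
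\begin{equation}
\dim r\,\dim s<\frac{11}{4}\,d_i .
\label{small}
\end{equation}
The nontrivial irreducible representations no larger than the adjoint are known \cite{AVE}. Up to automorphisms they are:
\begin{itemize}
\item the adjoint, and the defining representations of the classical groups;
\item the rank two tensors of $SU(N)$ and the antisymmetric rank two tensor of $Sp(2N)$;
\item the antisymmetric rank three tensors of $SU(6)$, $SU(7)$, $SU(8)$ and $Sp(6)$;
\item the spinors of $SO(N)$ for $N\leq14$;
\item the ${\bf7}$, ${\bf26}$, ${\bf27}$ and ${\bf56}$ of $G_2$, $F_4$, $E_6$ and $E_7$.
\end{itemize}
All of them have Casimir at most $\frac98C_A$, the value for the symmetric tensor of $SU(4)$. Hence $\dim r>d_i$, and Eq.~(\ref{small}) forces $\dim s=2$, so that $G_j=SU(2)$.

The condition $e_{jji}=0$ now requires a multiplet $r'\otimes s'$ with $r'$ nontrivial and $C_j(s')\geq4$. The spin of $s'$ is at least 2, so $\dim r'\dim s'\geq10$. But Eq.~(\ref{small}) for $G_j$ bounds this product by $33/4$, a contradiction. Conversely, if no fermion is charged under two factors, the couplings run independently and 't Hooft's construction applies to each.

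\medskip
\noindent{\bf Result 2.} {\it Let every nonabelian factor be asymptotically free. A scheme with two loop exact beta functions exists if and only if no fermion is charged under two factors.}
\medskip

One might still hope for a scheme that stops at a higher order, or at least converges. To test this we need an invariant that sees all orders. By Eq.~(\ref{change}), setting a coupling to zero commutes with changes of scheme, so it suffices to consider two couplings.

We continue the flow in complex $\tau$ around one of the two Landau poles. Take $Y$ near $Y^*=(2,1)$, and let $\Gamma$ be the circle $|\tau+3/4|=3/4$, traversed counterclockwise from $\tau=0$. It encloses $\tau=-Y_2$ but not $\tau=-Y_1$. Solving Eq.~(\ref{scaled}) along $\Gamma$, order by order in $\lambda$, gives a map $M_\lambda(Y)=Y+O(\lambda)$ from initial to final values. Let $\hat M_\lambda$ be the same map for the two loop flow, and define
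\begin{equation}
J(\lambda)=\Big[\Phi_\lambda\circ M_\lambda\circ\Phi_\lambda^{-1}(Y^*)-\hat M_\lambda(Y^*)\Big]_1=\sum_kJ_k\lambda^k ,
\label{J}
\end{equation}
where the subscript selects the first component. Let $\tilde J$ be the same series with the roles of the two couplings exchanged. These series have three properties.

(i) Each $J_k$ is a polynomial in the Taylor coefficients of $P$. It is homogeneous of weight $k$ if a coefficient of degree $l$ has weight $l$. This follows from Eqs.~(\ref{scaled}) and (\ref{rec}).

(ii) $J$ is invariant under changes of scheme with $h(0)=0$. Such a change acts on $Y$ by a series $\psi_\lambda$ of the form (\ref{Phi}) whose coefficients are polynomials in $1/Y_1$ and $1/Y_2$. They are single valued along $\Gamma$, so $M'=\psi\circ M\circ\psi^{-1}$. The uniqueness of $\Phi$ gives $\Phi'=\Phi\circ\psi^{-1}$, and $\psi$ drops out of Eq.~(\ref{J}). In particular $J=0$ if the two couplings run independently.

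(iii) If the beta functions converge in some scheme, then $J$ and $\tilde J$ converge, whichever scheme is used to compute them. A constant shift of $1/a_i$ preserves convergence, so we may assume that the convergent scheme is reached with $h(0)=0$. By (ii) we may compute $J$ in that scheme. There $\Phi_\lambda$ converges by Section II, and $\Phi_\lambda^{-1}$ by the inverse function theorem. The maps $M_\lambda$ and $\hat M_\lambda$ converge because solutions of a holomorphic differential equation depend holomorphically on parameters.

\section{The partition function and the invariant}

In the rest of the paper the fermions are Dirac fermions. We single out two factors, labelled $G_1$ and $G_2$. The theory contains $n$ flavors in a representation $r_1\otimes r_2$ with both $r_j$ nontrivial, and $N_j$ flavors in a nontrivial representation of $G_j$ alone. Any further matter is held fixed, and any further gauge couplings are set to zero. As parameters we use $n$ and $\epsilon_j=1/b_j$ in place of $n$, $N_1$, $N_2$. We write $u=u_1$, $v=u_2$ and
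\begin{equation}
\kappa=n\,\epsilon_1\epsilon_2 .
\end{equation}
Our aim is the coefficient of the monomial $\kappa^2$ in $J$, to all orders in $\lambda$.

We use dimensional regularization and the background Landau gauge \cite{Abbott}. The gauge parameter is not renormalized, and $Z_g=Z_3^{-1/2}$ for each factor. The form factor of the background two point function at momentum $Q$ is therefore finite and independent of the subtraction point. We take it as the definition of $1/a_i$ at $t=\ln Q^2$. This scheme is related to minimal subtraction as in Eq.~(\ref{change}).

Integrating out the fermions and ghosts leaves an action linear in $n$, $N_1$ and $N_2$. After eliminating $N_j$ in favor of $b_j$, the partition function at fixed bare $u$ and $v$ is
\begin{equation}
Z=\int dA_1\,dA_2\,\exp\Big\{i\big(b_1S_1[A_1]+b_2S_2[A_2]+S'[A_1,A_2]+nS''[A_1,A_2]\big)\Big\},
\label{Z}
\end{equation}
where the four functionals do not depend on the parameters. The term $S_j$ contains the Yang Mills and gauge fixing terms, and a multiple of the one loop action of the flavors charged under $G_j$ alone. Its quadratic part defines the propagator, which is the usual chain of bubbles.

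The term $S''$ is the one loop action of $r_1\otimes r_2$, minus the multiples of the singly charged ones that cancel its contribution to $b_1$ and $b_2$. All massless fermion bubbles are proportional to one another, so $S''$ has no quadratic part. Its vertices have at least three legs.

Every vertex with a single leg of a nonabelian factor vanishes by gauge symmetry. By Furry's theorem, so do the vertices with three photons, or with one photon and two gluons.

Consider an irreducible loop graph of Eq.~(\ref{Z}) for the background two point function of $G_1$. Let it have $p$ vertices from $S''$, and let $m_j$ be the number of internal $G_j$ legs on the vertices from $S'$ and $S''$. Each $G_j$ line gives $\epsilon_j$ and each vertex of $S_j$ gives $1/\epsilon_j$. The contribution to $y_1$ is thus proportional to
\begin{equation}
n^p\,\epsilon_1^{1+q_1}\epsilon_2^{q_2},\qquad
q_j=\frac{m_j}{2}+\sum_{V\in S_j}\Big(\frac{k_V}{2}-1\Big),
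\label{count}
\end{equation}
where $k_V\geq2$ is the number of internal legs of the vertex $V$. The graphs without internal lines contribute only the monomials $1$ and $\epsilon_1$. The same counting holds for $y_2$.

Since $q_j\geq0$, the coefficients of $P$ are polynomials in $(n,\epsilon_1,\epsilon_2)$. A coefficient of degree $l\geq1$ in $B_i$ arises at $l+1$ loops and has degree at most $l+1$ in the flavor numbers. Passing to $P_i$ supplies $l+1$ factors $\epsilon_j$, so the total degree is at most $2l+2\leq4l$. By property (i),
\begin{equation}
J_k\ \text{and}\ \tilde J_k\ \text{are polynomials in }(n,\epsilon_1,\epsilon_2)\text{ of degree at most }4k .
\label{degree}
\end{equation}

For the terms of $J$ proportional to $\epsilon_1^2\epsilon_2^2$ we need only graphs with $q_1\leq1$ and $q_2\leq2$. Their vertices from $S'$ and $S''$ carry in total at most four legs of each factor, background legs included. Hence $p\leq2$.

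If $p=1$ then $q_1+q_2\geq1$, and equality holds in two cases. For $q_1=1$ the graph has no $G_2$ line and is of order $n\epsilon_1^2$. For $q_2=1$ it is the two loop vacuum polarization with one $G_2$ line, of order $\kappa$.

If $p=2$, each of the two vertices from $S''$ has exactly two legs of each factor. The other possibilities are excluded as follows.
\begin{itemize}
\item If each vertex involves a single factor, the two factors differ. A mixed vertex joining them would have at most one leg of each factor, and so vanishes.
\item If just one vertex involves a single factor, it has three legs of that factor and the other vertex has one. One of the two vanishes.
\item If both are mixed and one has a single leg of some factor, that leg is a photon accompanied by at least three gluons. The other vertex then has a single gluon and vanishes.
\end{itemize}
The bounds on $q_1$ and $q_2$ are now saturated. The graph has no further vertex and is of order $\kappa^2$. If both background legs lie on one vertex, it is the graph of order $\kappa$ with the analogous self energy inserted in its $G_2$ line. If they lie on different vertices, it is a light by light graph in which two fermion boxes are joined by one $G_1$ line and two $G_2$ lines.

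In all these graphs each power of $n$ comes with at least two powers of the $\epsilon_j$, while in $\kappa^2$ it comes with exactly two. Eliminating the bare couplings and forming $J$ only multiplies monomials. Therefore only the monomials $n\epsilon_1^2$, $n\epsilon_2^2$, $\kappa$ and $\kappa^2$ can contribute to the coefficient of $\kappa^2$. The first two could do so only through their product. That contribution belongs to a system of two independently running couplings, and it vanishes by property (ii). We may thus keep only the graphs of order $\kappa$ and $\kappa^2$.

The vertex with two legs of each factor is the QED box multiplied by $nT(r_1)T(r_2)\delta^{ab}\delta^{cd}$, where $T$ is the Dynkin index. The retained two loop coefficients are
\begin{equation}
\gamma_{12}=-4T(r_1)T(r_2)\,d_2\,\kappa,\qquad\gamma_{21}=-4T(r_1)T(r_2)\,d_1\,\kappa .
\label{gamma}
\end{equation}
The light by light graph for $y_1$ has a closed adjoint index of $G_2$ but none of $G_1$. Its group factor is therefore proportional to $\gamma_{12}\gamma_{21}/d_1$.

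The other two graphs combine into the two loop vacuum polarization with the $G_2$ line dressed by the running coupling $v$. Here we use that the self energy of order $\kappa$ is the same for quantum and background fields, because $S''$ depends only on their sum. The $t$ derivative of this dressed graph is the known single chain term of the Adler function. Order by order it equals \cite{Neubert}
\begin{equation}
\gamma_{12}\int ds\,w(s)\,v(t+s)=\gamma_{12}F(-D)v,\qquad F(z)=\int ds\,w(s)\,e^{-zs},
\end{equation}
where $w$ is the distribution of the logarithm of the gluon virtuality. Its transform is \cite{BB}
\begin{equation}
F(z)=\frac{32}{3(2-z)}\sum_{m\geq2}\frac{(-1)^m\,m}{[m^2-(1-z)^2]^2}=1+\sum_{k\geq1}f_kz^k .
\label{F}
\end{equation}
Up to terms of order $\kappa^3$, the retained flow is therefore
\begin{eqnarray}
&&\dot y_1=1+\gamma_{12}F(-D)v+\frac{\gamma_{12}\gamma_{21}}{d_1}\Lambda(u,v),\nonumber\\
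&&\dot y_2=1+\gamma_{21}F(-D)u+\frac{\gamma_{12}\gamma_{21}}{d_2}\Lambda(v,u).
\end{eqnarray}
The light by light series $\Lambda$ does not depend on the groups or the representations. We shall not need its coefficients.

The terms with $f_k$, $k\geq1$, are total derivatives. We remove them by the change of scheme
\begin{equation}
y_1'=y_1-\gamma_{12}E(D)v,\qquad y_2'=y_2-\gamma_{21}E(D)u,\qquad E(D)=\sum_{k\geq1}(-1)^kf_kD^{k-1},
\end{equation}
which has $h(0)=0$. It replaces $F(-D)v$ by $v$ in the first equation. At lowest order $Du=-u^2$, so $E(D)u=-\sum_k(k-1)!f_ku^k+O(\kappa)$. Using $v=v'-\gamma_{21}v'^2E(D)u+O(\kappa^2)$ and dropping the primes, we find
\begin{equation}
\dot y_1=1+\gamma_{12}v+\gamma_{12}\gamma_{21}\Big[v^2\sum_{k\geq1}(k-1)!\,f_k\,u^k+\frac{\Lambda(u,v)}{d_1}\Big]+O(\kappa^3),
\label{reduced}
\end{equation}
and likewise for $y_2$.

The first term of the sum can be compared with a direct calculation. Equation (\ref{F}) gives $f_1=23/6-4\zeta_3$, and with the factors $-4$ of Eq.~(\ref{gamma}) the four loop coefficient is $184/3-64\zeta_3$. This agrees with the coefficient of the corresponding color structure, $n_{f,i}n_{f,j}T_{F,i}T_{F,j}C_{F,i}C_{F,j}$, in Eq.~(3.4) of \cite{Zoller}, where the overall sign convention is opposite to ours.

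The flow (\ref{reduced}) differs from its two loop truncation at order $\kappa^2$. Thus $\Phi_\lambda$ is the identity up to $O(\kappa^2)$, while $M_\lambda$ is the identity up to $O(\kappa)$. The conjugation in Eq.~(\ref{J}) then changes $M_\lambda$ only at order $\kappa^3$. At order $\kappa^2$, $J$ is the integral around $\Gamma$ of the last term of Eq.~(\ref{reduced}), evaluated at $u=\lambda/(2+\tau)$ and $v=\lambda/(1+\tau)$. The residue of $v^2u^k$ at $\tau=-1$ is $-k\lambda^{k+2}$. The terms of $J$ and $\tilde J$ proportional to $\kappa^2$ are therefore
\begin{equation}
J\big|_{\kappa^2}=2\pi i\,\gamma_{12}\gamma_{21}\Big[\frac{\ell(\lambda)}{d_1}-W(\lambda)\Big],\qquad
\tilde J\big|_{\kappa^2}=2\pi i\,\gamma_{12}\gamma_{21}\Big[\frac{\ell(\lambda)}{d_2}-W(\lambda)\Big].
\label{main}
\end{equation}
Here $\ell$ is the residue of $\Lambda$, and
\begin{equation}
W(\lambda)=\sum_{k\geq1}k!\,f_k\,\lambda^{k+2}.
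\end{equation}

\section{The beta functions and discussion}

The function (\ref{F}) has a double pole at $z=-1$, the first ultraviolet renormalon. Hence $\limsup|f_k|^{1/k}=1$, and $W$ has zero radius of convergence. If $d_1\neq d_2$, the series $\ell-d_1W$ and $\ell-d_2W$ cannot both converge. If $d_1=d_2=d$, the series $\ell-dW$ can converge for at most one value $d=d_*$, which is the same for all theories. Unless $d_1=d_2=d_*$, at least one of the two series in Eq.~(\ref{main}) diverges.

We now pass from this single coefficient to finite values of the parameters, following the idea of \cite{PM}. Suppose that $J$ and $\tilde J$ both converge on a set of real $(n,\epsilon_1,\epsilon_2)$ of positive measure. This set is the union over integers $K$ of the closed sets
\begin{equation}
X_K=\big\{(n,\epsilon_1,\epsilon_2)\in[-K,K]^3:\ |J_k|+|\tilde J_k|\leq K^{k+1}\ \text{for all }k\big\},
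\end{equation}
so some $X_K$ has positive measure. The Remez inequality in three variables \cite{BG} states that a real polynomial $f$ of degree $q$ obeys
\begin{equation}
\sup_\Omega|f|\leq\Big(\frac{12\,{\rm vol}\,\Omega}{{\rm vol}\,X}\Big)^q\sup_X|f|
\end{equation}
for any subset $X$ of positive measure in a cube $\Omega$. Moreover each coefficient of $f$ is at most ${\rm const}^q\sup_\Omega|f|$. Apply this to the real and imaginary parts of $J_k$ and $\tilde J_k$. By Eq.~(\ref{degree}), their coefficients of $\kappa^2$ grow at most exponentially in $k$, which contradicts the divergence just found. So $J$ and $\tilde J$ converge together only on a set of measure zero. By property (iii), convergent schemes exist only on that set.

A set of measure zero could contain all the integers, so integer flavor numbers need a further argument. Fix $L$. Consider all triples made of a complex parameter point, a polynomial $P^{\natural}$ of degree at most $L-1$ with $P^\natural_i(0)=1$, and a constant shift of $y$. Impose that all $J_k$ and $\tilde J_k$ of the gauge theory equal those of the shifted flow $P^\natural$. By property (i) these are polynomial equations, so they define an algebraic set. By property (ii), its projection to parameter space contains every point that has an $L$ loop exact scheme.

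Chevalley's theorem says that this projection is constructible. It therefore lies in a proper algebraic subset or contains the complement of one. At each of its points $J$ and $\tilde J$ converge, because $P^\natural$ does. The second alternative would give convergence almost everywhere, so the first holds.

Finally we take the planar limit, in which real parameters describe actual theories. Let $G_j=SU(N_{cj})$, with a fixed number $n\geq1$ of bifundamental flavors, $N_j$ fundamental flavors and no other matter. Send $N_{cj}\to\infty$ at fixed $x=N_{c2}/N_{c1}$ and $N_j/N_{cj}$, and put $\bar\epsilon_j=N_{cj}/b_j$. In a planar double line graph each bifundamental loop separates regions of the two colors, and it carries a factor $nx$ or $n/x$. The limit of $J_k$ is thus a polynomial of degree $O(k)$ in $nx$, $n/x$, $\bar\epsilon_1$ and $\bar\epsilon_2$.

By Section IV the coefficient of $\bar\epsilon_1^2\bar\epsilon_2^2$ has degree at most two in $n$. The term without $n$ vanishes because the factors decouple, and the term linear in $n$ is odd in $x$. The quadratic term is the limit of Eq.~(\ref{main}), in which $1/d_1\to0$ and $\gamma_{12}\gamma_{21}\to n^2\bar\epsilon_1^2\bar\epsilon_2^2$. The coefficient of $x^0\bar\epsilon_1^2\bar\epsilon_2^2$ in $J$ is therefore the divergent series $-2\pi i\,n^2W(\lambda)$. After multiplying $J_k$ by a power $x^{O(k)}$ that makes it a polynomial, the Remez argument applies in the variables $(x,\bar\epsilon_1,\bar\epsilon_2)$. We collect the conclusions.

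\medskip
\noindent{\bf Result 3.} {\it For the theories of Section IV, apart from the possible exception $d_1=d_2=d_*$, the following hold.

(a) For every $L$ there is a nonzero polynomial $\Delta_L(n,N_1,N_2)$ such that no scheme stops at $L$ loops unless $\Delta_L=0$. The integer flavor numbers that admit such a scheme therefore have density zero.

(b) For almost all real $(n,N_1,N_2)$ there is no scheme in which the beta functions converge near the origin.

\noindent For the planar $SU(N_{c1})\times SU(N_{c2})$ theory there is no exception.

(c) For every fixed $n\geq1$ and almost all values of $N_{c2}/N_{c1}$, $N_1/N_{c1}$ and $N_2/N_{c2}$, there is no scheme in which the beta functions converge near the origin.}
\medskip

Parts (a) and (b) cover, for example, the gauge groups $SU(3)\times U(1)$ and $SU(3)\times SU(2)$. Part (c) covers almost every point of the asymptotically free region $nx+N_1/N_{c1}<11/2$, $n/x+N_2/N_{c2}<11/2$. In each case the statement includes minimal subtraction.

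Equation (\ref{reduced}) shows why one coupling is special. For a single coupling every term $u^k$ with $k\geq2$ is a total derivative of a power series along the one loop flow, so the renormalons can be absorbed in the definition of the coupling. With two couplings the Landau poles lie at different scales. The term $v^2u^k$ then has a residue, and its integral contains a logarithm. Such logarithms are allowed in Eq.~(\ref{log}) but not in a change of scheme.

The results have the following limits. The nonperturbative form of Result 1 assumes that a smooth exact beta function exists, although the all orders construction (\ref{rec}) does not. Result 2 settles two loop exactness theory by theory, whereas Result 3 is generic and does not decide whether one prescribed matter content has a scheme stopping at some $L>2$. We have not determined whether the exceptional dimension $d_*$ occurs, and we have not included scalar fields.

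\end{document}
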